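\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Property}[Thm]{Property}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\el}{el}

\title[Operator monotone substitutions]{Operator monotone substitutions and expansions in $K$-theoretic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

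\begin{document}

\begin{abstract}
Every Schur function is a nonnegative combination of the Grothendieck
functions $G_\mu$. We determine all changes of variable that preserve this
property: the functions $s_\lambda(f(x_1),f(x_2),\dots)$ are $G$-positive for
every $\lambda$ if and only if $f$ is operator monotone on $(-\infty,1)$. The
result comes from a theorem about matrices. When a refined dual Grothendieck
function is evaluated on the difference of the spectra of $D+P$ and $D$, it
becomes a completely positive polynomial in $P$. The same theorem gives a
$K$-theoretic strengthening of the positivity theorem of Karp, Mukhin and
Tarasov for quasi-exponentials with a real-rooted Wronskian.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The cohomology and the $K$-theory of a Grassmannian each have a basis indexed
by Schubert varieties. The first is represented by the Schur functions
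$s_\lambda$ and the second by the Grothendieck functions $G_\mu$ \cite{Buch}.
Lenart \cite{Lenart} proved that every Schur function is \emph{$G$-positive},
meaning that its coefficients in the $G$-basis are nonnegative. Bandlow and
Morse \cite{BM} described these coefficients by reverse plane partitions. They
obtained in this way the $G$-expansion of any function whose Schur expansion is
a sum over tableaux, such as a Hall--Littlewood polynomial or a Stanley
symmetric function.

These expansions depend on a choice. The variables of $s_\lambda$ are Chern
roots in cohomology, those of $G_\mu$ are Chern roots in $K$-theory, and the
two sets of variables have been declared equal. They could instead be related
by any power series $f$ without constant term. One is then led to the expansion
\begin{equation} \label{eq:intro}
 s_\lambda\bigl(f(x_1),f(x_2),\dots\bigr)=\sum_\mu c_{\lambda\mu}(f)\,G_\mu(x_1,x_2,\dots),
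\end{equation}
and to the question of when its coefficients are nonnegative. With the Schur
basis on the right side the question would be uninteresting, since
$\sum_i f(x_i)$ is Schur positive only when $f$ is linear.

For the $G$-basis the answer is a classical family of functions. We prove that
all $c_{\lambda\mu}(f)$ are nonnegative if and only if
\begin{equation} \label{eq:pick}
 f(x)=\int_0^1\frac{x}{1-\xi x}\,d\sigma(\xi)
\end{equation}
for a finite positive measure $\sigma$ on $[0,1]$. By Loewner's theorem, these
are the functions that vanish at $0$ and are operator monotone on
$(-\infty,1)$. Lenart's positivity is the case in which $\sigma$ is a point
mass at $0$. Other point masses give the fractional linear substitutions that
underlie Yeliussizov's canonical Grothendieck functions \cite{Yel}. The closest
earlier result for a measure that is not a point mass is due to Ferroni,
Morales and Panova \cite{FMP}, who showed that the order polynomial of a skew
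shape has nonnegative coefficients. For straight shapes, this says that the
powers of $\sum_i f(x_i)$ are $G$-positive when $\sigma$ is Lebesgue measure.

We derive the classification from a stronger statement about the basis
$\{g_\mu\}$ dual to $\{G_\mu\}$. Let $D$ be the diagonal matrix with entries
$t_1\ge\dots\ge t_N\ge0$, and let $g_\mu(\bx;t)$ be the refinement of $g_\mu$
with these parameters \cite{GGL}. We evaluate it on the formal difference of
the spectra of $D+P$ and $D$, and prove that
\begin{equation} \label{eq:introCP}
 g_\mu\bigl[(D+P)-D;\,t\bigr]=\sum_{r\ge0}\tr\bigl(M_r\,P^{\otimes r}\bigr)
 \quad\text{with every $M_r$ positive semidefinite.}
\end{equation}
That the left side is nonnegative for positive semidefinite $P$ is a polynomial
form of Weyl's monotonicity theorem for eigenvalues. Equation
\eqref{eq:introCP} upgrades it to complete positivity.

A second consequence of \eqref{eq:introCP} belongs to real Schubert calculus.
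Mukhin, Tarasov and Varchenko \cite{MTV09} proved the Shapiro conjecture: a
space of polynomials is real if its Wronskian has only real zeros. Karp and
Purbhoo \cite{KP} strengthened reality to total nonnegativity, and Karp, Mukhin
and Tarasov \cite{KMT} extended this to quasi-exponentials with nonnegative
exponents. Their inequalities say that the Pl\"ucker coordinates, which
correspond to Schur functions, are nonnegative. We show that the coordinates
corresponding to the $g_\mu(\bx;t)$ are already nonnegative. Every Pl\"ucker
coordinate is a nonnegative combination of these.

Section~\ref{sec:main} states the two theorems and deduces the first from the
second. In Section~\ref{sec:rectangles} we prove \eqref{eq:introCP} for
rectangular $\mu$, using Gaussian integrals and passing through the eigenvalues
of $D$ one at a time. Section~\ref{sec:recurrence} gives a subtraction-free
recurrence that leads from rectangles to all shapes. The recurrence is
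quadratic, so it can be applied only after the operators involved have been
diagonalized simultaneously. For this we use the Gaudin model, and we borrow
from \cite{KP,KMT} the idea of treating Pl\"ucker coordinates as eigenvalues of
commuting positive operators. Applications are in
Section~\ref{sec:applications}. Our proof does not produce a tableau rule for
$c_{\lambda\mu}(f)$; this and other problems are posed in
Section~\ref{sec:future}.

\section{Definitions and notation} \label{sec:definitions}

\subsection{Symmetric functions}
We follow \cite{Mac}. Let $\Lambda$ be the ring of symmetric functions in
$\bx=(x_1,x_2,\dots)$ with real coefficients, and let $\widehat\Lambda$ be its
completion by degree. The Hall inner product pairs $\Lambda$ with
$\widehat\Lambda$. For $F\in\Lambda$ and $f\in x\R[[x]]$ we abbreviate
\[ F(f)=F\bigl(f(x_1),f(x_2),\dots\bigr)\in\widehat\Lambda. \]

If $A$ is a square matrix, then $F(A)$ is the value of $F$ on the eigenvalues
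of $A$. Brackets denote plethystic substitution. Thus $F[\bx+t_1+\dots+t_k]$ is
obtained by adjoining the variables $t_1,\dots,t_k$, and $F[A-D]$ is obtained
by sending each power sum $p_k$ to $\tr A^k-\tr D^k$. By the Cauchy identity,
\begin{equation} \label{eq:cauchy}
 F[A-D]=\Bigl\langle F,\ \prod_i\frac{\det(1-x_iD)}{\det(1-x_iA)}\Bigr\rangle .
\end{equation}

\subsection{$G$-functions and their duals}
The function $G_\mu\in\widehat\Lambda$ is the sum of $(-1)^{|S|-|\mu|}\bx^S$
over the set-valued tableaux $S$ of shape $\mu$ \cite{Buch}. The dual basis
$\{g_\mu\}$ of $\Lambda$ consists of generating functions for reverse plane
partitions \cite{LP}. In particular, the coefficients in \eqref{eq:intro} are
\[ c_{\lambda\mu}(f)=\langle g_\mu,s_\lambda(f)\rangle . \]

An \emph{elegant filling} is a semistandard skew tableau whose entries in row
$i$ lie in $\{1,\dots,i-1\}$. If $\el(\mu/\lambda)$ counts the elegant fillings
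of shape $\mu/\lambda$, then Lenart's theorem \cite{Lenart} reads
\begin{equation} \label{eq:lenart}
 g_\mu=\sum_{\lambda\subseteq\mu}\el(\mu/\lambda)\,s_\lambda .
\end{equation}
For $\lambda\subseteq\mu$, we have $\el(\mu/\lambda)>0$ exactly when
$\lambda_1=\mu_1$, since row $i$ can then be filled with the letter $i-1$.

\begin{Def} \label{Def:refined}
Given parameters $t=(t_1,t_2,\dots)$ and any $n\ge\ell(\mu)$, set
\[ g_\mu(\bx;t)=\det\bigl(h_{\mu_i-i+j}[\bx+t_1+\dots+t_{i-1}]\bigr)_{i,j=1}^n . \]
\end{Def}

This is the Jacobi--Trudi form \cite{Yel} of the refined dual Grothendieck
function of \cite{GGL}. It does not depend on $n$, it involves only the $t_i$
with $i<\ell(\mu)$, and it equals $g_\mu$ when these are all $1$.

\begin{Ex} \label{Ex:small}
We have $g_{11}(\bx;t)=s_{11}+t_1s_1$, $g_{21}(\bx;t)=s_{21}+t_1s_2$, and
$g_{22}(\bx;t)=s_{22}+t_1s_{21}+t_1^2s_2$.
\end{Ex}

\begin{Property} \label{Prop:rect}
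For the rectangle $(q^p)$ with $p$ rows,
$g_{(q^p)}(\bx;t)=s_{(q^p)}[\bx+t_1+\dots+t_{p-1}]$.
\end{Property}
\begin{proof}
Put $\mathbf y=\bx+t_1+\dots+t_{p-1}$ and $n=p$. The $(i,j)$ entry in
Definition~\ref{Def:refined} is
$\sum_{k=0}^{p-i}(-1)^ke_k(t_i,\dots,t_{p-1})\,h_{q-(i+k)+j}[\mathbf y]$. The
matrix therefore differs from the Jacobi--Trudi matrix of
$s_{(q^p)}[\mathbf y]$ by unitriangular row operations.
\end{proof}

\subsection{Completely positive series}
Let $\Mat_p$ be the space of complex $p\times p$ matrices. We write $M\succeq0$
when $M$ is positive semidefinite, and $K_{[d]}$ for the component of degree
$d$ of a power series $K$. The next definition is the holomorphic case of the
nonlinear complete positivity of Ando and Choi \cite{AC}.

\begin{Def} \label{Def:CP}
Let $E$ be a finite-dimensional Hilbert space. A formal power series $K(X)$ in
the entries of $X\in\Mat_p$, with coefficients in $\End(E)$, is
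\emph{completely positive} if each $K_{[d]}(X)$ is a finite sum of terms
$B\,X^{\otimes d}B^*$ with $B\colon(\C^p)^{\otimes d}\to E$ linear.
\end{Def}

When $E=\C$, this says that $K_{[d]}(X)=\tr(M_dX^{\otimes d})$ with
$M_d\succeq0$. Complete positivity is preserved by nonnegative linear
combinations, orthogonal direct sums and tensor products.

The space $(\C^p)^{\otimes d}$ is an orthogonal sum of irreducible
representations $\pi_\kappa$ of $GL_p$, where $\kappa\vdash d$ and
$\ell(\kappa)\le p$. Any two copies of $\pi_\kappa$ are unitarily equivalent.
So the terms in Definition~\ref{Def:CP} may be replaced by terms
$B\,\pi_\kappa(X)B^*$. We write $S^d=\pi_{(d)}$ for the symmetric power.

\begin{Ex} \label{Ex:det}
Each $s_\kappa(X)=\tr\pi_\kappa(X)$ is completely positive. Hence so are
$\det X$ and $\det(1-aX)^{-1}=\sum_da^d\tr S^d(X)$ for $a\ge0$.
\end{Ex}

\begin{Property} \label{Prop:average}
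Let $K$ be completely positive, and let $\chi$ be an irreducible character of a
closed subgroup $H\subseteq U(p)$. Then
$\int_HK_{[d]}(X)\overline{\chi(X)}\,dX\succeq0$.
\end{Property}
\begin{proof}
The operator $\int_HX^{\otimes d}\,\overline{\chi(X)}\,dX$ is $1/\chi(1)$ times
the orthogonal projection onto the $\chi$-isotypic component.
\end{proof}

\section{General positivity theorems for $K$-theoretic expansions} \label{sec:main}

A real function on an interval is \emph{operator monotone} if $A\succeq A'$
implies $f(A)\succeq f(A')$ for Hermitian matrices of any size with spectra in
the interval.

\begin{Thm} \label{Thm:main}
The following conditions on $f\in x\R[[x]]$ are equivalent.
\begin{enumerate}
\item $s_\lambda(f)$ is $G$-positive for every partition $\lambda$.
\item $s_1(f)$ is $G$-positive.
\item $f$ has the form \eqref{eq:pick} for a finite positive measure $\sigma$
on $[0,1]$.
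\item $f$ is the Taylor series of an operator monotone function on
$(-\infty,1)$.
\end{enumerate}
Moreover, if $f_1,\dots,f_m$ satisfy these conditions, then every product
$s_{\lambda^1}(f_1)\cdots s_{\lambda^m}(f_m)$ is $G$-positive.
\end{Thm}

The last assertion is not a formal consequence of (1). A product of
$G$-positive functions need not be $G$-positive, as $G_1^2=G_2+G_{11}-G_{21}$
shows.

\begin{Ex} \label{Ex:22}
Let $m_{ab}=\int\xi^a(1-\xi)^b\,d\sigma(\xi)$. Pairing with $g_{22}$ gives
\[ c_{(2),(2,2)}(f)=m_{01}^2+m_{00}m_{11},\qquad
   c_{(1,1),(2,2)}(f)=m_{10}^2+m_{00}m_{11}. \]
\end{Ex}

For the second theorem, fix real numbers
\[ t_1\ge t_2\ge\dots\ge t_N\ge0\qquad\text{and put}\qquad D=\diag(t_1,\dots,t_N). \]

\begin{Def} \label{Def:W}
For $\ell(\mu)\le N$ and $A\in\Mat_N$, let $W_\mu(A)=g_\mu[A-D;t]$ be the result
of substituting $A-D$ for $\bx$ plethystically in $g_\mu(\bx;t)$.
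\end{Def}

\begin{Thm} \label{Thm:CP}
For every $\mu$ with $\ell(\mu)\le N$, the polynomial $P\mapsto W_\mu(D+P)$ on
$\Mat_N$ is completely positive.
\end{Thm}

\begin{Ex} \label{Ex:W21}
Take $t=(1,1,0)$. Then $W_{21}=s_{21}-s_2-2s_{11}+2s_1-1$, evaluated at $A$. The
signs are absorbed when we expand about $D$:
\[ W_{21}(D+P)=P_{33}\tr P+\det\begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{pmatrix}+s_{21}(P). \]
\end{Ex}

The polynomials $W_\mu$ are ratios of alternants. For $a\ge0$ and
$1\le i\le N+1$, define
\[ Q_{a,i}(z)=\text{the polynomial part of }\ z^{a-1}(z-t_i)(z-t_{i+1})\cdots(z-t_N). \]
For $i\le N$ this is monic of degree $a+N-i$.

\begin{Property} \label{Prop:alternant}
If $A$ has eigenvalues $a_1,\dots,a_N$, then
\[ W_\mu(A)=\frac{\det\bigl(Q_{\mu_i,i}(a_j)\bigr)_{i,j=1}^N}{\det\bigl(a_j^{N-i}\bigr)_{i,j=1}^N}. \]
\end{Property}
\begin{proof}
Take $n=N$ in Definition~\ref{Def:refined}. After the substitution, the $(i,j)$
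entry is
\[ \sum_{l=0}^{N-i+1}(-1)^le_l(t_i,\dots,t_N)\,h_{\mu_i-i-l+j}(A). \]
This is the image of $Q_{\mu_i,i}$ under the linear map
$z^k\mapsto h_{k-N+j}(A)$; the one possible term with $k=-1$ vanishes because
$j\le N$. Now use multilinearity and the identity
$\det(h_{k_i-N+j}(A))=\det(a_j^{k_i})/\det(a_j^{N-i})$ for $k_i\ge0$
\cite[I.3]{Mac}.
\end{proof}

\begin{Rem}
This formula explains the link with Weyl's theorem. Suppose that
$a_1>\dots>a_N>0$, that no $a_i$ equals any $t_k$, and that $W_\mu(A)\ge0$ for
all $\mu$. Taking $\mu=(pl,\dots,2l,l)$ with $l\to\infty$ shows that
$\prod_{i\le p}\prod_{k\ge i}(a_i-t_k)>0$ for every $p$. Descending induction
then gives $a_i>t_i$ for every $i$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Thm:main}, assuming Theorem~\ref{Thm:CP}]
The equivalence of (3) and (4) is Loewner's theorem combined with the integral
representation of Pick functions \cite{Don}. Clearly (1) implies (2).

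Assume (2), and write $f=\sum_{k\ge0}m_kx^{k+1}$, so that
$s_1(f)=\sum_km_kp_{k+1}$. By \eqref{eq:lenart},
$g_{(a+1,1^b)}=\sum_j\binom bjs_{(a+1,1^j)}$. The Murnaghan--Nakayama rule gives
\[ 0\le\langle g_{(a+1,1^b)},s_1(f)\rangle=\sum_{j=0}^b(-1)^j\binom bjm_{a+j}
   \qquad(a,b\ge0). \]
By Hausdorff's theorem \cite[Ch.~III]{Wid}, these inequalities say that
$m_k=\int_0^1\xi^k\,d\sigma$ for a finite positive measure $\sigma$. This is (3).

It remains to prove that $\langle g_\mu,\prod_js_{\lambda^j}(f_j)\rangle\ge0$
when $f_1,\dots,f_m$ satisfy (3). This number is a polynomial in finitely many
moments, so by weak approximation we may assume that the measures have finite
support. Write
\[ f_j(x)=\sum_{l=1}^{d}|v_{jl}|^2\,\frac{x}{1-\xi_{jl}x},\qquad
   v_{jl}\in\C,\quad\xi_{jl}\in[0,1]. \]
Choose $n$ at least as large as $\ell(\mu)$ and every $\ell(\lambda^j)$. Let
$\C^N$ be an orthogonal sum of copies of $\C^n$, one for each pair $(j,l)$ and
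one more. Let $D$ act by $\xi_{jl}$ on copy $(j,l)$ and by $1$ on the extra
copy, and order the coordinates so that the diagonal of $D$ is weakly
decreasing. Then $t_1=\dots=t_n=1$, and therefore $W_\mu(A)=g_\mu[A-D]$.

Define $B\colon(\C^n)^m\to\C^N$ by sending $(y_1,\dots,y_m)$ to the vector with
$v_{jl}y_j$ in copy $(j,l)$ and $0$ in the extra copy. For a block diagonal
matrix $Y=Y_1\oplus\dots\oplus Y_m$ with $Y_j\in\Mat_n$, we have
\[ \frac{\det(1-xD)}{\det\bigl(1-x(D+BYB^*)\bigr)}
   =\det\bigl(1-xB^*(1-xD)^{-1}BY\bigr)^{-1}
   =\prod_{j=1}^m\det\bigl(1-f_j(x)Y_j\bigr)^{-1}. \]
Insert this in \eqref{eq:cauchy} and apply the Cauchy identity to each factor:
\[ W_\mu(D+BYB^*)=\sum_{\nu^1,\dots,\nu^m}
   \Bigl\langle g_\mu,\prod_js_{\nu^j}(f_j)\Bigr\rangle\prod_js_{\nu^j}(Y_j). \]
Let $r=\sum_j|\lambda^j|$. By Theorem~\ref{Thm:CP}, the component of degree $r$
of $W_\mu(D+P)$ is $\tr(MP^{\otimes r})$ with $M\succeq0$. By
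Property~\ref{Prop:average}, the integral $\Pi$ of
$Y^{\otimes r}\prod_j\overline{s_{\lambda^j}(Y_j)}$ over $U(n)^m$ satisfies
$\Pi\succeq0$. Orthogonality of characters now gives
\begin{equation} \label{eq:squares}
 \Bigl\langle g_\mu,\prod_js_{\lambda^j}(f_j)\Bigr\rangle
 =\tr\bigl(M\,B^{\otimes r}\,\Pi\,(B^*)^{\otimes r}\bigr)
 =\bigl\|M^{1/2}B^{\otimes r}\,\Pi^{1/2}\bigr\|^2\ge0,
\end{equation}
where the norm is the Hilbert--Schmidt norm.
\end{proof}

The next two sections prove Theorem~\ref{Thm:CP}.

\section{Rectangular shapes} \label{sec:rectangles}

Fix $p\ge1$, and let $X$ range over $\Mat_p$. For $a\in\R$ put
$\psi_a(X)=X(1-aX)^{-1}$. Then
\begin{equation} \label{eq:flow}
 \psi_b(\psi_a(X))=\psi_{a+b}(X),\qquad(1-aX)\bigl(1-b\,\psi_a(X)\bigr)=1-(a+b)X .
\end{equation}
Substituting $\psi_a(X)$ for $X$ need not preserve complete positivity. We will
see that a power of $\det(1-aX)^{-1}$ restores it, and that the power required
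is controlled by a number of rows.

\begin{Def}
For $k\ge0$, let $\cC_k$ be the class of series, with values in any $\End(E)$,
whose homogeneous components are finite sums of terms $B\,\pi_\kappa(X)B^*$
with $\ell(\kappa)\le k$.
\end{Def}

For $k\ge p$, the class $\cC_k=\cC_p$ consists of all completely positive
series.

\begin{Property} \label{Prop:tensor}
A series lies in $\cC_k$ if and only if its homogeneous components are finite
sums of terms $B\,S^d(X\otimes1_k)B^*$. If $K\in\cC_k$, then
$K(X)\otimes S^e(X)$ lies in $\cC_{k+1}$ for every $e\ge0$.
\end{Property}
\begin{proof}
By the Cauchy decomposition, the irreducible $GL_p$-summands of
$S^d(\C^p\otimes\C^k)$ are the $\pi_\kappa$ with $\kappa\vdash d$ and
$\ell(\kappa)\le\min(p,k)$. This proves the first claim. The second holds
because $S^d(\C^p\otimes\C^k)\otimes S^e(\C^p)$ is a summand of
$S^{d+e}(\C^p\otimes\C^{k+1})$.
\end{proof}

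The Gaussian integral in the next proof is the one familiar from the
construction of unitary highest weight representations \cite{KV}.

\begin{Lem} \label{Lem:transport}
Let $a\ge0$.
\begin{enumerate}
\item If $K\in\cC_k$, then $\det(1-aX)^{-k}K(\psi_a(X))\in\cC_k$.
\item If $K\in\cC_p$, then $\det(1-aX)^{-(p-1)}K(\psi_a(X))\in\cC_p$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The case $k=0$ is trivial, since $K$ is then constant. For $k\ge1$ and $X$
positive definite, let $\bE_X$ be the expectation over complex $p\times k$
matrices $Z$ with density
\[ \pi^{-pk}\det(X)^{-k}\exp\bigl(-\tr Z^*X^{-1}Z\bigr). \]
Regard $Z$ as a vector in $\C^p\otimes\C^k$. Its covariance is $X\otimes1_k$,
so Wick's formula gives
$\bE_X[Z^{\otimes d}(Z^{\otimes d})^*]=d!\,S^d(X\otimes1_k)$ on
$S^d(\C^p\otimes\C^k)$. The maps $Z\mapsto BZ^{\otimes d}$ are exactly the
homogeneous holomorphic polynomial maps of degree $d$ to $E$. By
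Property~\ref{Prop:tensor}, the elements of $\cC_k$ that are homogeneous of
degree $d$ are therefore the finite sums of functions
\[ X\longmapsto\bE_X\bigl[\varphi(Z)\varphi(Z)^*\bigr], \]
where $\varphi$ is such a map.

Each component of the transformed series involves only finitely many components
of $K$, so we may take $K(X)=\bE_X[\varphi\varphi^*]$. Suppose that $X$ and
$1-aX$ are positive definite. Since $\psi_a(X)^{-1}=X^{-1}-a$, comparing
densities gives
\[ \det(1-aX)^{-k}\,\bE_{\psi_a(X)}[\varphi\varphi^*]
   =\bE_X\bigl[e^{a\tr Z^*Z}\varphi\varphi^*\bigr]
   =\sum_\alpha\frac{a^{|\alpha|}}{\alpha!}\,
    \bE_X\bigl[(Z^\alpha\varphi)(Z^\alpha\varphi)^*\bigr]. \]
Here $Z^\alpha$ runs over the monomials in the entries of $Z$, and the last step
is monotone convergence. The term indexed by $\alpha$ lies in $\cC_k$ and is
homogeneous of degree $d+|\alpha|$. Replace $X$ by $\epsilon X$ and compare
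powers of $\epsilon$. This identifies the homogeneous components of the two
sides on positive definite matrices, and hence on all of $\Mat_p$.

(2) We may take $K=\pi_\kappa$. Write $\pi_\kappa=\det^c\otimes\,\pi_{\nu}$ with
$c=\kappa_p$ and $\ell(\nu)\le p-1$. The transformed series is
\[ \det(X)^c\det(1-aX)^{-c}\cdot\det(1-aX)^{-(p-1)}\pi_{\nu}(\psi_a(X)). \]
It is completely positive by Example~\ref{Ex:det} and part (1).
\end{proof}

\begin{Lem} \label{Lem:product}
If $p\le N$ and $d_1,\dots,d_N\ge0$, then the series
\begin{equation} \label{eq:product}
 \prod_{i=1}^{p-1}\det(1-t_iX)^{-1}\ \bigotimes_{i=1}^NS^{d_i}\bigl(\psi_{t_i}(X)\bigr)
\end{equation}
is completely positive.
\end{Lem}
\begin{proof}
Put $t_{N+1}=0$ and $d_{N+1}=0$. For $1\le j\le N+1$, let $k_j=\min(j,p-1)$ and
\[ K_j(X)=\prod_{i=1}^{k_j}\det\bigl(1-(t_i-t_j)X\bigr)^{-1}\
   \bigotimes_{i=1}^jS^{d_i}\bigl(\psi_{t_i-t_j}(X)\bigr). \]
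Then $K_{N+1}$ is \eqref{eq:product}. We show by induction that $K_j\in\cC_j$,
starting from $K_1=S^{d_1}(X)$. With $a=t_j-t_{j+1}\ge0$, the identities
\eqref{eq:flow} give
\[ K_{j+1}(X)=\Bigl(\det(1-aX)^{-k_j}K_j(\psi_a(X))\Bigr)\otimes S^{d_{j+1}}(X). \]
The expression in parentheses lies in $\cC_j$, by Lemma~\ref{Lem:transport}(1)
if $j\le p-1$ and by Lemma~\ref{Lem:transport}(2) if $j\ge p$.
Property~\ref{Prop:tensor} then gives $K_{j+1}\in\cC_{j+1}$.
\end{proof}

\begin{Prop} \label{Prop:CPrect}
Theorem~\ref{Thm:CP} holds when $\mu=(q^p)$ is a rectangle.
\end{Prop}
\begin{proof}
By Property~\ref{Prop:rect} and the Cauchy identity, $W_\mu(D+P)$ is the
coefficient of $s_\mu(X)$ in
\[ \prod_{i=1}^{p-1}\det(1-t_iX)^{-1}\cdot
   \frac{\det(1-D\otimes X)}{\det\bigl(1-(D+P)\otimes X\bigr)} . \]
Let $\Psi(X)=(1-D\otimes X)^{-1}(1\otimes X)=\bigoplus_{i=1}^N\psi_{t_i}(X)$,
acting on $\C^N\otimes\C^p$. The fraction equals
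\[ \det\bigl(1-\Psi(X)(P\otimes1_p)\bigr)^{-1}
   =\sum_{r\ge0}\tr\bigl(S^r(\Psi(X))\,S^r(P\otimes1_p)\bigr). \]
The series $L_r(X)=\prod_{i<p}\det(1-t_iX)^{-1}S^r(\Psi(X))$ is the orthogonal
direct sum of the series \eqref{eq:product} over $d_1+\dots+d_N=r$, so it is
completely positive. Extracting the coefficient of $s_\mu(X)$, we find
\[ W_\mu(D+P)=\sum_r\tr\bigl(M_r'\,S^r(P\otimes1_p)\bigr),\qquad
   M_r'=\int_{U(p)}(L_r)_{[pq]}(X)\,\overline{s_\mu(X)}\,dX . \]
Property~\ref{Prop:average} shows that $M_r'\succeq0$. Extend $M'_r$ by zero to
$(\C^N\otimes\C^p)^{\otimes r}$, and let $M_r$ be its partial trace over the
factors $\C^p$. Then $M_r\succeq0$, and the term of index $r$ is
$\tr(M_rP^{\otimes r})$.
\end{proof}

\section{The recurrence} \label{sec:recurrence}

\subsection{From rectangles to all shapes}
For $\ell(\mu)\le N$, set
\[ Q_\mu=Q_{\mu_1,1}\wedge Q_{\mu_2,2}\wedge\dots\wedge Q_{\mu_N,N}
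   \in{\textstyle\bigwedge^N}\C[z]. \]
The definition of $Q_{a,i}$ gives $Q_{a+1,i+1}=Q_{a,i}+t_iQ_{a,i+1}$ for
$a\ge0$ and $1\le i\le N$. Iterating, we obtain
\begin{equation} \label{eq:telescope}
 Q_{a+1,i+1}=\sum_{c=b}^at_i^{\,a-c}\,Q_{c,i}+t_i^{\,a+1-b}\,Q_{b,i+1}
 \qquad(a\ge b\ge0).
\end{equation}

\begin{Lem} \label{Lem:wedge}
Let $i,k\ge0$ with $i+k+1\le N$, and let $a_1\ge\dots\ge a_k\ge b\ge0$. Then
\begin{multline*}
 Q_{a_1+1,i+2}\wedge\dots\wedge Q_{a_k+1,i+k+1}\wedge Q_{b,i+k+1}\\
 =\sum_\nu\ \prod_{j=1}^kt_{i+j}^{\,a_j-\nu_j}\cdot
 Q_{\nu_1,i+1}\wedge\dots\wedge Q_{\nu_k,i+k}\wedge Q_{b,i+k+1},
\end{multline*}
where the sum is over $\nu_1\ge\dots\ge\nu_k\ge b$ with $\nu_j\le a_j$.
\end{Lem}
\begin{proof}
Apply \eqref{eq:telescope} to the $k$th factor. The multiple of $Q_{b,i+k+1}$
drops out, leaving a sum over $b\le\nu_k\le a_k$. In each summand, apply the
case $k-1$ to the first $k$ factors, with $\nu_k$ in place of $b$.
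\end{proof}

Positivity of the rectangular Pl\"ucker coordinates of a subspace is known to
imply positivity of all the others; see \cite{Scott}, and \cite{GK} for tau
functions. The next result is an analogue for the $g$-basis.

\begin{Prop} \label{Prop:recurrence}
Assume that $t_N>0$. Let $\phi_1,\dots,\phi_N$ be linear functionals on
$\C[z]$, and put
\[ w_\mu=\det\bigl(\phi_j(Q_{\mu_i,i})\bigr)_{i,j=1}^N\qquad(\ell(\mu)\le N). \]
If $w_\varnothing>0$ and $w_\mu\ge0$ for all rectangles $\mu$, then $w_\mu\ge0$
for all $\mu$.
\end{Prop}
\begin{proof}
We use induction on $\mu_1+\ell(\mu)$ and, among the finitely many partitions
with given $\mu_1$ and $\ell(\mu)$, descending induction on $|\mu|$. Suppose
that $\mu$ is nonempty and not a rectangle. Let $n=\ell(\mu)$ and $q=\mu_1$, and
let $p<n$ be the number of parts equal to $q$. Let $\mu^+$ be obtained from
$\mu$ by raising $\mu_{p+1}$ to $q$.

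Consider the following list of $N+2$ polynomials, four of which are labelled:
\begin{gather*}
 \underbrace{Q_{q,1}}_{\alpha},\ \ Q_{q,2},\dots,Q_{q,p},\ \
 \underbrace{Q_{q,p+1}}_{\beta},\ \ \underbrace{Q_{\mu_{p+1},p+1}}_{\gamma},\\
 Q_{\mu_{p+2},p+2},\dots,Q_{\mu_n,n},\ \
 \underbrace{Q_{0,n}}_{\delta},\ \ Q_{0,n+1},\dots,Q_{0,N}.
\end{gather*}
Applying $\phi_1,\dots,\phi_N$ produces an $(N+2)\times N$ matrix. Write
$[\alpha\beta]$ for the maximal minor that uses the unlabelled rows together
with the rows $\alpha$ and $\beta$, in the order listed, and similarly for the
other pairs. The three-term Pl\"ucker relation is
\begin{equation} \label{eq:plucker}
 [\alpha\gamma]\,[\beta\delta]=[\alpha\beta]\,[\gamma\delta]+[\alpha\delta]\,[\beta\gamma].
\end{equation}
Here $[\alpha\gamma]=w_\mu$ and $[\alpha\beta]=w_{\mu^+}$.
Lemma~\ref{Lem:wedge} writes each of the other four minors as a combination of
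numbers $w_\nu$ with strictly positive coefficients, as follows.
\begin{enumerate}
\item For $[\beta\delta]$, take $(i,k,b)=(0,n-1,0)$. The sum is over all
$\nu\subseteq(\mu_2^+-1,\dots,\mu_n^+-1)$.
\item For $[\gamma\delta]$, take $(i,k,b)=(0,n-1,0)$. The sum is over all
$\nu\subseteq(\mu_2-1,\dots,\mu_n-1)$.
\item For $[\alpha\delta]$, take $(i,k,b)=(p,n-p-1,0)$. The sum is over all
$\nu=(q^p,\eta)$ with $\eta\subseteq(\mu_{p+2}-1,\dots,\mu_n-1)$.
\item For $[\beta\gamma]$, take $(i,k,b)=(0,p,\mu_{p+1})$. The sum is over all
partitions $\nu=(\nu_1,\dots,\nu_p,\mu_{p+1},\dots,\mu_n)$ with $\nu_1\le q-1$.
\end{enumerate}
Every one of these $\nu$ has $\nu_1+\ell(\nu)<q+n$, so $w_\nu\ge0$. The
descending induction gives $w_{\mu^+}\ge0$. Thus the right side of
\eqref{eq:plucker} is nonnegative. Finally $[\beta\delta]>0$, because the sum
in (1) includes $\nu=\varnothing$. Hence $w_\mu\ge0$.
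\end{proof}

\begin{Ex}
For $\mu=(2,1)$, relation \eqref{eq:plucker} is
\[ w_{21}\,(w_1+t_1w_\varnothing)=w_{22}\,w_\varnothing+w_2\,w_{11}. \]
\end{Ex}

\subsection{Simultaneous diagonalization}
Fix $r\ge0$ and write $[r]=\{1,\dots,r\}$. Let $F$ be a polynomial on $\Mat_N$
and let $I\subseteq[r]$. Define an operator $\dd_IF$ on the tensor factors of
$(\C^N)^{\otimes r}$ indexed by $I$ by requiring that
\[ \tr\Bigl(\dd_IF\cdot\bigotimes_{k\in I}P_k\Bigr)
   =\Bigl(\prod_{k\in I}\frac{\partial}{\partial\epsilon_k}\Bigr)
    F\Bigl(D+\sum_{k\in I}\epsilon_kP_k\Bigr)\Big|_{\epsilon=0} \]
for all $P_k\in\Mat_N$. Let it act as the identity on the other factors.

\begin{Property} \label{Prop:derivative}
The polynomial $P\mapsto F(D+P)$ is completely positive if and only if
$\dd_{[r]}F\succeq0$ for all $r$. If $F$ is a real combination of Schur
polynomials, then every $\dd_IF$ is Hermitian.
\end{Property}
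\begin{proof}
The component of degree $r$ of $F(D+P)$ is
$\frac1{r!}\tr(\dd_{[r]}F\cdot P^{\otimes r})$. Conversely, if that component
is $\tr(MP^{\otimes r})$, then $\dd_{[r]}F$ is the sum of the conjugates of $M$
by the $r!$ permutations of the tensor factors. This proves the first claim.
For the second, $F$ is real on Hermitian matrices, so the trace above is real
when the $P_k$ are Hermitian. Such tensor products span the Hermitian operators
over $\R$.
\end{proof}

Given real numbers $u_1,\dots,u_r$, set
\begin{equation} \label{eq:T}
 \sT_F(u)=\sum_{I\subseteq[r]}\ \prod_{k\notin I}(u-u_k)\cdot\dd_IF .
\end{equation}
The operators $\sT_{s_\lambda}(u)$ are the higher Gaudin Hamiltonians of
Alexandrov, Leurent, Tsuboi and Zabrodin \cite{ALTZ}. We say that functions
$y_1,\dots,y_N$ are \emph{quasi-exponentials with exponents $t$} if each
$e^{-t_ju}y_j(u)$ is a polynomial with complex coefficients. Their Pl\"ucker
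coordinates are
\[ \Delta_\lambda(u)=\det\bigl(y_j^{(\lambda_i+N-i)}(u)\bigr)_{i,j=1}^N , \]
and $\Delta_\varnothing$ is the Wronskian up to sign. Put $|t|=t_1+\dots+t_N$.

We use the following known theorem. Part (1) is from \cite{ALTZ}. Parts (2) and
(3) are the universal Pl\"ucker coordinate theorem of \cite{KMT}, which builds
on \cite[Theorem~7.1]{MTV08}.

\begin{Thm}[\cite{ALTZ,MTV08,KMT}] \label{Thm:gaudin}
Let $\lambda$ range over the partitions with $\ell(\lambda)\le N$.
\begin{enumerate}
\item The operators $\sT_{s_\lambda}(u)$ commute for all $\lambda$ and all
values of $u$.
\item For each common eigenvector, there are quasi-exponentials
$y_1,\dots,y_N$ with exponents $t$ such that the eigenvalue of every
$\sT_{s_\lambda}(u)$ is $e^{-|t|u}\Delta_\lambda(u)$.
\item If quasi-exponentials with exponents $t$ satisfy
$\Delta_\varnothing(u)=e^{|t|u}\prod_k(u-u_k)$, then the functions
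$e^{-|t|u}\Delta_\lambda(u)$ are the eigenvalues on some common eigenvector.
\end{enumerate}
\end{Thm}

By Property~\ref{Prop:alternant}, the coefficient of $s_\lambda$ in $W_\mu$ is
the coefficient of $z^{\lambda_1+N-1}\wedge\dots\wedge z^{\lambda_N}$ in
$Q_\mu$. So, in the situation of (2) or (3), the eigenvalue of
$\sT_{W_\mu}(u)$ is
\begin{equation} \label{eq:eigenvalue}
 e^{-|t|u}\det\Bigl(\bigl(Q_{\mu_i,i}(\tfrac{d}{du})\,y_j\bigr)(u)\Bigr)_{i,j=1}^N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:CP}]
By Property~\ref{Prop:derivative}, we must show that $\dd_{[r]}W_\mu\succeq0$
for each $r$. This operator depends continuously on $t$, so we may assume that
$t_N>0$. Take $u_1=\dots=u_r=0$. For real $u$ the operators
$\sT_{s_\lambda}(u)$ are Hermitian and commute, so they have an orthonormal
basis of common eigenvectors.

Fix one of these vectors and a number $u>0$, and let $w_\mu$ be the eigenvalue
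of $\sT_{W_\mu}(u)$. By \eqref{eq:eigenvalue}, the numbers $w_\mu$ have the
form required in Proposition~\ref{Prop:recurrence}, with
$\phi_j(Q)=e^{-t_ju}\bigl(Q(\frac d{du})y_j\bigr)(u)$. Since $W_\varnothing=1$,
we have $w_\varnothing=u^r>0$. If $\mu$ is a rectangle, then every term of
\eqref{eq:T} is positive semidefinite by Proposition~\ref{Prop:CPrect}, and so
$w_\mu\ge0$. Proposition~\ref{Prop:recurrence} now gives $w_\mu\ge0$ for all
$\mu$.

It follows that $\sT_{W_\mu}(u)\succeq0$ for all $u>0$. Letting $u\to0$ gives
$\dd_{[r]}W_\mu\succeq0$.
\end{proof}

This also completes the proof of Theorem~\ref{Thm:main}.

\section{Applications} \label{sec:applications}

\subsection{Quasi-exponentials with a real-rooted Wronskian}
Karp, Mukhin and Tarasov \cite{KMT} proved that if the exponents are
nonnegative and the Wronskian has only real zeros, then
$\Delta_\lambda(u)/\Delta_\varnothing(u)\ge0$ to the right of those zeros.
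Theorem~\ref{Thm:CP} gives stronger inequalities under the same hypotheses.

\begin{Cor} \label{Cor:shapiro}
Let $y_1,\dots,y_N$ be linearly independent quasi-exponentials with exponents
$t_1\ge\dots\ge t_N\ge0$, and suppose that their Wronskian has only real zeros.
If $u\in\R$ exceeds all of these zeros, then
\[ \frac{\det\bigl(\bigl(Q_{\mu_i,i}(\frac d{du})\,y_j\bigr)(u)\bigr)_{i,j=1}^N}{\Delta_\varnothing(u)}\ \ge\ 0
   \qquad\text{for all $\mu$ with $\ell(\mu)\le N$.} \]
\end{Cor}
\begin{proof}
Let $u_1,\dots,u_r$ be the zeros, with multiplicity. After rescaling $y_1$,
Theorem~\ref{Thm:gaudin}(3) applies. The operator $\sT_{W_\mu}(u)$ is positive
semidefinite by \eqref{eq:T} and Theorem~\ref{Thm:CP}. Its eigenvalue
\eqref{eq:eigenvalue} is therefore nonnegative, and $\Delta_\varnothing(u)>0$.
\end{proof}

The inequalities $\Delta_\lambda/\Delta_\varnothing\ge0$ are nonnegative
combinations of these, by the next lemma.

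\begin{Lem}
Each $z^{\lambda_1+N-1}\wedge\dots\wedge z^{\lambda_N}$ is a nonnegative
combination of the $Q_\mu$.
\end{Lem}
\begin{proof}
For $1\le i\le N$, say that a wedge has \emph{level $i$} if it is of the form
\[ Q_{b_1,i}\wedge\dots\wedge Q_{b_i,i}\wedge Q_{b_{i+1},i+1}\wedge\dots\wedge Q_{b_N,N} \]
with $b_1>\dots>b_i\ge b_{i+1}\ge\dots\ge b_N\ge0$. The wedges of level $1$ are
the $Q_\mu$. In a wedge of level $i>1$, subtract from each of the first $i-1$
factors a suitable multiple of the next. By \eqref{eq:telescope}, this replaces
$Q_{b_j,i}$ with a nonnegative combination of the $Q_{c,i-1}$ for
$b_{j+1}\le c<b_j$. The wedge is thus a nonnegative combination of wedges of
level $i-1$.

The given wedge has factors $Q_{b_j,N+1}$ with $b_j=\lambda_j+N-j+1$. Since
$Q_{0,N+1}=0$, the same step with $b_{N+1}=0$ expands it nonnegatively in
wedges of level $N$.
\end{proof}

\begin{Ex}
For $t=(1,1,0)$ and $\mu=(2,1)$, normalize so that $\Delta_\varnothing(u)>0$. By
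Example~\ref{Ex:W21}, Corollary~\ref{Cor:shapiro} states that
\[ \Delta_{21}+2\Delta_1\ \ge\ \Delta_2+2\Delta_{11}+\Delta_\varnothing . \]
Total nonnegativity alone does not imply this, as one sees by taking every
coordinate except $\Delta_\varnothing$ to be zero.
\end{Ex}

\subsection{The terms that occur}
We now decide which coefficients in \eqref{eq:intro} are strictly positive.
Unless $\sigma$ has finite support, the answer does not depend on $\sigma$.

\begin{Prop} \label{Prop:support}
Let $\lambda\vdash r\ge1$. For each $\mu$ there is a symmetric polynomial
$C_{\lambda\mu}(\xi_1,\dots,\xi_r)$, nonnegative on $[0,1]^r$, such that
\[ c_{\lambda\mu}(f)=\int_{[0,1]^r}C_{\lambda\mu}(\xi_1,\dots,\xi_r)\,
   d\sigma(\xi_1)\cdots d\sigma(\xi_r) \]
for every $f$ of the form \eqref{eq:pick}. If $\sigma$ has infinite support,
then $c_{\lambda\mu}(f)>0$ if and only if $\lambda\subseteq\mu$.
\end{Prop}
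\begin{proof}
The number $c_{\lambda\mu}(f)$ is a homogeneous polynomial of degree $r$ in the
moments of $\sigma$, and polarization gives $C_{\lambda\mu}$. Take
$\sigma=\sum_{l=1}^r|v_l|^2\delta_{\xi_l}$. The coefficient of
$|v_1\cdots v_r|^2$ in $c_{\lambda\mu}(f)$ is then
$r!\,C_{\lambda\mu}(\xi_1,\dots,\xi_r)$. By \eqref{eq:squares},
$c_{\lambda\mu}(f)$ is a sum of squared moduli of holomorphic polynomials in
$v\in\C^r$, so this coefficient is nonnegative.

Suppose that $\sigma$ has infinite support, so that $f'(0)>0$. In $n$ variables,
with $n$ large,
\[ s_\lambda(f)=\frac{\det\bigl(f(x_j)^{\lambda_i+n-i}\bigr)}{\prod_{i<j}(x_i-x_j)}
   \cdot\prod_{i<j}\frac{x_i-x_j}{f(x_i)-f(x_j)} . \]
The first factor involves only Schur polynomials $s_\nu$ with
$\nu\supseteq\lambda$, and the second is a symmetric power series. The product
therefore involves only such $s_\nu$. By \eqref{eq:lenart},
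$c_{\lambda\mu}(f)=0$ unless $\lambda\subseteq\mu$.

Now let $\lambda\subseteq\mu$. A nonzero polynomial cannot vanish on the $r$th
power of an infinite set, so it suffices to show that $C_{\lambda\mu}\ne0$. Let
$R=\sum_ix_i^2\,\partial/\partial x_i$. The bialternant formula gives
$Rs_\lambda=\sum_i(\lambda_i+1-i)\,s_{\lambda+\epsilon_i}$, summed over the rows
$i$ to which a box can be added. Substituting $x_i/(1-\xi x_i)$ for each $x_i$
is the operator $e^{\xi R}$. Hence
\[ C_{\lambda\mu}(\xi,\dots,\xi)=\langle g_\mu,e^{\xi R}s_\lambda\rangle . \]
Put $k=\mu_1-\lambda_1$. Only shapes with first part $\mu_1$ occur in
\eqref{eq:lenart}, so the coefficient of $\xi^k$ comes from adding all $k$
boxes to the first row. It equals
\[ \binom{\mu_1-1}{k}\,\el\bigl(\mu/(\mu_1,\lambda_2,\lambda_3,\dots)\bigr)>0.\qedhere \]
\end{proof}

\begin{Ex}
The proposition applies to $1-(1-x)^\theta$ and $(1-x)^{-\theta}-1$ for
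$0<\theta<1$, and to $-\log(1-x)$. For the last of these,
$\exp(n\,s_1(f))=\prod_i(1-x_i)^{-n}$. The number $g_\mu(1^n)$ of reverse plane
partitions of shape $\mu$ with entries at most $n$ is thus
\[ g_\mu(1^n)=\sum_{\lambda\subseteq\mu}c_{\lambda\mu}(f)\,\frac{n^{|\lambda|}}{H_\lambda}, \]
where $H_\lambda$ is the product of the hook lengths of $\lambda$. For straight
shapes, this splits each coefficient studied in \cite{FMP} into nonnegative
parts indexed by partitions.
\end{Ex}

\subsection{Schur expansions indexed by tableaux}
The functions considered in \cite{BM} have the form
$F=\sum_Twt(T)\,s_{sh(T)}$, where $T$ runs over a set of tableaux. Their
$G$-positivity survives every operator monotone substitution.

\begin{Cor}
Let $f$ have the form \eqref{eq:pick}. Suppose that the Schur coefficients of
$F$ are polynomials with nonnegative coefficients in some parameters. Then the
same is true of the $G$-coefficients of $F(f)$. This applies to the modified
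Hall--Littlewood and Macdonald polynomials, the $k$-atoms and the Stanley
symmetric functions.
\end{Cor}
\begin{proof}
The coefficient of $G_\mu$ in $F(f)$ is
$\sum_\lambda\langle F,s_\lambda\rangle\,c_{\lambda\mu}(f)$, so
Theorem~\ref{Thm:main} applies. The Schur expansions of the listed families are
recalled in \cite{BM}; positivity in the Macdonald case is Haiman's theorem
\cite{Hai}.
\end{proof}

\section{Future work} \label{sec:future}

\subsection{A tableau rule}
In Example~\ref{Ex:22}, the coefficients are sums of products of the moments
$m_{ab}$. We do not know whether every $c_{\lambda\mu}(f)$ can be written in
this way. A rule of that kind would extend the formulas of \cite{Lenart,BM},
which concern the specialization $m_{0b}=1$ and $m_{ab}=0$ for $a>0$.

\subsection{Skew shapes}
It is natural to ask whether $s_\lambda(f)\,G_\nu$ is $G$-positive for all $\nu$
when $f$ is operator monotone. We have proved only the case $\nu=\varnothing$.
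The theorem of \cite{FMP} holds for skew shapes and is evidence in favor. Our
argument does not extend directly, because we have no substitute for
Proposition~\ref{Prop:recurrence} when the shape is skew.

\subsection{Other bases}
One may seek the corresponding classification for Schur $P$- and $Q$-functions
and their $K$-theoretic analogues. A proof along the present lines would need
Pfaffian versions of Proposition~\ref{Prop:recurrence} and
Theorem~\ref{Thm:gaudin}.

\end{document}
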